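# Quenched Luria–Delbrück fluctuations for percolation on random trees in the full range 1/n ≪ 1−p ≪ 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinsberg and Bertoin showed that the root cluster of percolation with $p=1-c/\log n$ on a random recursive tree of size $n$ has asymmetric Cauchy fluctuations. We prove such a limit whenever $p\to1$ and $n(1-p)\to\infty$, which is the optimal range. The limit holds conditionally on almost every realisation of the tree, both as a functional limit theorem and in total variation. The results apply to a broad class of Crump–Mode–Jagers trees, including nonlinear preferential attachment trees. For this class they answer a question of Berzunza.

## 1. Introduction and results

Let $S$ be the Lévy process with
$$\mathbb E e^{iyS(c)}=\exp\{-c(\tfrac\pi2|y|+iy\log|y|)\}.$$
Thus $S(1)$ has the continuous Luria–Delbrück law. Let $G_n$ be the size of the root cluster for bond percolation with parameter $p$ on a random recursive tree with $n$ vertices. The main theorem of Bertoin [2], first obtained by Schweinsberg [16], states that for $p=1-c/\log n$,
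$$(n^{-1}G_n-e^{-c})\log n-ce^{-c}\log\log n\ \Rightarrow\ -ce^{-c}(S(1)+\log c).\tag{1}$$

### 1.1 Previous results

- Schweinsberg [16] proved a process version of (1).
- Berzunza [4] extended (1) to increasing trees of fixed arity and to affine preferential attachment trees. Berzunza, Cai and Holmgren [6] extended it to split trees with finite branching factor.
- For general $p\to1$, Baur [1] proved $G_n\sim n^p$ in probability and determined the sizes of the next largest clusters. For fixed $p$, the limit of $G_n/n^p$ is Mittag-Leffler [13]. A Luria–Delbrück (Landau) scaling law for a closely related Markovian mutation model appears in the physics literature [12].
- For Crump–Mode–Jagers (CMJ) trees, Berzunza [5] proved the law of large numbers for all $p\to1$. He left the fluctuations open, expecting them to be non-Gaussian.

The fluctuation theorems in [2, 4, 6, 16] all concern $1-p$ of order $1/\log n$. They give weak convergence, after averaging over the tree.

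### 1.2 Recursive trees

Our results give the following strengthening of (1). Let $f_0$ be the density of $S(1)$.

**Theorem A.** *For almost every realisation of the growing random recursive tree, the following holds for every sequence $p=p_n\to1$ with $n(1-p)\to\infty$. With $\varepsilon=-\log p$,*
$$\sum_{k\in\mathbb Z}\left|\mathbb P(G_n=k\mid\text{tree})-\frac1{\varepsilon n^p}\,f_0\!\left(\frac{n^p-k}{\varepsilon n^p}-\log\varepsilon\right)\right|\longrightarrow0 .$$

In particular, $(1-G_n/n^p)/\varepsilon-\log\varepsilon\Rightarrow S(1)$. Taking $p=1-c/\log n$ and averaging over the tree gives (1).

The range is optimal. If $n\varepsilon$ is bounded, then $\mathbb P(G_n=n)=e^{-\varepsilon(n-1)}$ is bounded away from zero, so no continuous limit is possible. If $\varepsilon$ is bounded away from zero, the normalised variable is bounded above, whereas $S(1)$ is not.

### 1.3 General trees

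In a CMJ process, a root $\varnothing$ is born at time $0$. Each individual has children at ages given by an independent copy of a finite or infinite random sequence $0\le s_1\le s_2\le\cdots$. Put $m(z)=\mathbb E\sum_i e^{-zs_i}$. We assume:

- **(H1)** $m(1)=1$, and $\mathbb E\big[(\sum_i e^{-as_i})^q\big]<\infty$ for some $a\in(0,1)$ and $q\in(1,2]$.
- **(H2)** $\limsup_{|y|\to\infty}|m(1+iy)|<1$.

The condition $m(1)=1$ fixes the unit of time so that the Malthusian parameter is $1$. Condition (H2) holds whenever the intensity measure of $(s_i)$ has a nonzero absolutely continuous part.

Write $\sigma_u$, $|u|$ and $u^-$ for the birth time, depth and parent of $u$. Let $T_t$ be the tree of individuals born by time $t$, and let $N_t=|T_t|$. *Survival* is the event $N_t\to\infty$. Define the analytic function $\rho$ near $0$, and the constant $\kappa>0$, by
$$m(\rho(\theta))=e^\theta,\qquad \rho(0)=1,\qquad \kappa=-\rho'(0)=-1/m'(1).$$
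Let $W=\lim e^{-t}N_t$, let $\gamma$ be Euler's constant, and set
$$B=\tfrac12\kappa^2m''(1)-\mathbb E[W\log W],\qquad d=B-\kappa\gamma .$$

Give each edge $(u^-,u)$ an independent standard exponential clock $\tau_u$. At *level* $\theta$, delete the edges with $\tau_u\le\theta$. This is percolation with $p=e^{-\theta}$. Let $G_t(\theta)$ be the size of the root cluster in $T_t$. We write $\mathbf P,\mathbf E$ for probability and expectation over the clocks, with the tree fixed.

The next two theorems assume (H1) and (H2). They hold **for almost every surviving tree, simultaneously along all sequences** $(t,\varepsilon)$ such that
$$\varepsilon\to0,\qquad n\varepsilon\to\infty,\qquad\text{where } n=N_t.\tag{2}$$
In particular, $t$ may be the time at which the tree reaches a prescribed size.

**Theorem B (functional limit).** *For every $C_0>0$, under $\mathbf P$ and in the Skorokhod space $D[0,C_0]$,*
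$$\left(\frac1\varepsilon\Big(1-\frac{G_t(c\varepsilon)}{n^{\rho(c\varepsilon)}}\Big)-\kappa c\log\varepsilon\right)_{c}\ \Rightarrow\ \big(S(\kappa c)+dc\big)_{c}.$$

**Theorem C (total variation).** *Let $f$ be the density of $S(\kappa)+d$. Put $\Delta=\varepsilon n^{\rho(\varepsilon)}$ and $z_k=(n^{\rho(\varepsilon)}-k)/\Delta-\kappa\log\varepsilon$. Then*
$$\sum_{k\in\mathbb Z}\big|\mathbf P(G_t(\varepsilon)=k)-\Delta^{-1}f(z_k)\big|\to0 .$$
*Moreover, $\Delta\,\mathbf P(G_t(\varepsilon)=k)\ge f(z_k)-o(1)$ uniformly in $k$.*

The matching uniform upper bound is false in general. In a binary tree, $\mathbf P(G_t(\varepsilon)=1)\ge(1-e^{-\varepsilon})^2$, which is much larger than $1/\Delta$ when $\varepsilon=1/\log n$.

Section 6 checks the hypotheses for the trees of [2, 4], for nonlinear preferential attachment trees and for multiway search trees. We do not treat lattice processes, or those split trees in [6] that are not CMJ trees.

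### 1.4 Method and tools

On a fixed tree, we approximate the cluster size by a sum of independent variables. Its centring contains a random term, which cancels exactly against the fluctuation of the conditional mean. Total variation convergence comes from a two-stage exposure of the edges, which smooths the law at every scale.

Conditioning on the tree and comparing with independent sums is an idea used in [6, 11]. Complex-analytic control of depth transforms goes back to [7, 8]. The centring in Lemma 2 is of the kind used in [10]. Viewing the root cluster as a branching process follows [3, 5].

We use the von Bahr–Esseen inequality [17]: $\mathbb E|\sum X_i|^q\le2\sum\mathbb E|X_i|^q$ for independent centred real variables and $1\le q\le2$. We also use the following result. A *characteristic* is a random càdlàg function $\phi$ on $[0,\infty)$ determined by the lives of the root and its descendants, where lives may carry additional marks. We write $\phi_u$ for the corresponding function for the subtree of $u$.

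**Nerman's theorem** ([14, Sections 5–7]; see also [9]). *Consider a non-lattice CMJ process with Malthusian parameter $\alpha>0$ that satisfies the moment condition in (H1) for some $a<\alpha$. Then $e^{-\alpha t}N_t$ converges almost surely to a finite limit $W$, which is positive on survival. If $\mathbb E\sup_v e^{-a'v}|\phi(v)|<\infty$ for some $a'<\alpha$, then almost surely*
$$e^{-\alpha t}\sum_{\sigma_u\le t}\phi_u(t-\sigma_u)\to W\alpha\int_0^\infty e^{-\alpha v}\,\mathbb E\phi(v)\,dv .$$

## 2. The depth transform

For complex $\theta$ near $0$, put
$$Z_t(\theta)=\sum_{u\in T_t}e^{-\theta|u|},\qquad F_t(\theta)=e^{-\rho(\theta)t}Z_t(\theta),\qquad U_\theta(t)=\mathbb EZ_t(\theta).$$
All three vanish for $t<0$. For real $\theta\ge0$ we have $Z_t(\theta)=\mathbf EG_t(\theta)$. Let $\nu(\theta)=-\rho'(\theta)/\rho(\theta)$, so that $\nu(0)=\kappa$. We often omit the argument of $\rho$ and $\nu$.

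**Lemma 1.** *There is $b_0<1$ such that $U_\theta(t)=\nu e^{\rho t}+O(e^{b_0t})$, uniformly for $t\ge0$ and $\theta$ in a complex neighbourhood of $0$.*

*Proof.* The function $y\mapsto m(1+iy)$ is a characteristic function. It differs from $1$ for $y\neq0$, since otherwise it would be periodic, contrary to (H2). Also, $m'$ is bounded on $\Re z\ge(1+a)/2$, and $|m(z)|\le m(\Re z)<1$ for $\Re z>1$.

Together with (H2), this shows that for small $\eta>0$, the only zero of $1-m$ in $\Re z\ge1-\eta$ is the simple zero at $1$. Moreover, $1-m$ is bounded away from zero in this half-plane outside the disc $|z-1|<\eta/2$. By Rouché's theorem the same holds for $1-e^{-\theta}m$, uniformly for small $\theta$, with the zero at $\rho(\theta)$.

The function $I_\theta(t)=\int_0^tU_\theta(s)\,ds$ has Laplace transform $z^{-2}(1-e^{-\theta}m(z))^{-1}$. This is $O(|z|^{-2})$ at infinity in the half-plane, so we may move the inversion contour to $\Re z=1-\eta$. We obtain
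$$I_\theta(t)=\nu e^{\rho t}/\rho+O(e^{(1-\eta)t}).\tag{3}$$

Restrict $\theta$ so that $|\rho-1|\le\eta/4$, and let $h=e^{-\eta t/2}$. For real $\theta$, the function $U_\theta$ is increasing. Hence $U_\theta(t)$ lies between the difference quotients of $I_\theta$ on $[t-h,t]$ and on $[t,t+h]$. Now (3) gives the claim with $b_0=1-\eta/4$.

For complex $\theta$ and $s\in[t,t+h]$, the real case gives
$$|U_\theta(s)-U_\theta(t)|\le U_{\Re\theta}(t+h)-U_{\Re\theta}(t)=O(e^{b_0t}).$$
Average over $s$ and apply (3) again. ∎

Fix $b<1$ with $b>\max(a,1/q,b_0)$, and put $\delta=(1-b)/16$. Note that $2\delta\le q-1$ and $m(qb)<1$. Choose $r>0$ so small that Lemma 1 applies on $|\theta|\le2r$ and
$$|\rho(\theta)-1|\le\delta/2\quad(|\theta|\le2r),\qquad e^{2qr}m(qb)<1.\tag{4}$$
Let $\|\cdot\|$ denote the supremum norm on the disc $|\theta|\le r$.

**Lemma 2.** *There are a random function $W(\theta)$, continuous on this disc and analytic inside it, and a variable $Y\ge1$ with $\mathbb EY^q<\infty$, such that for all $t\in\mathbb R$,*
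$$\|F_t\|\le Y,\qquad \|F_t-W(\cdot)\|\le Ye^{-\delta t}.\tag{5}$$
*Moreover, $W(0)=W$ and $\mathbb EW=\kappa$.*

*Proof.* Let $|\theta|\le2r$ and write $U_\theta(s)=\nu e^{\rho s}+R(s)$. Then $|R(s)|\le Ce^{bs}$ for all real $s$. For $s\ge0$ this is Lemma 1, and for $s<0$ it follows from $\Re\rho\ge b$. Define
$$\chi(s)=\mathbf 1_{s\ge0}+e^{-\theta}\sum_iU_\theta(s-s_i)-U_\theta(s).$$
The renewal equation gives $\mathbb E\chi(s)=0$, and telescoping gives
$$Z_t(\theta)=U_\theta(t)+\sum_ue^{-\theta|u|}\chi_u(t-\sigma_u).\tag{6}$$

Split $\chi(s)=\nu e^{\rho s}\big(e^{-\theta}\sum_ie^{-\rho s_i}-1\big)+\tilde\chi(s)$. Both terms are centred, and
$$|\tilde\chi(s)|=\Big|\mathbf 1_{s\ge0}+e^{-\theta}\sum_iR(s-s_i)-R(s)\Big|\le Ce^{bs}\Big(1+\sum_ie^{-as_i}\Big).$$
Conditionally on the birth times in generation $k$, the variables $\tilde\chi_u(t-\sigma_u)$ with $|u|=k$ are independent and centred. The von Bahr–Esseen inequality, applied to real and imaginary parts, yields
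$$\Big\|\sum_{|u|=k}e^{-\theta k}\tilde\chi_u(t-\sigma_u)\Big\|_{L^q}\le Ce^{bt}\big(e^{2qr}m(qb)\big)^{k/q}.$$
This is summable in $k$ by (4).

After (6) is multiplied by $e^{-\rho t}$, the contribution of the first term of $\chi$ in each generation does not depend on $t$. It therefore cancels in $F_{t'}-F_t$. Since $\Re\rho-b\ge8\delta$, we get
$$\|F_{t'}(\theta)-F_t(\theta)\|_{L^q}\le Ce^{-8\delta t}\qquad(t'\ge t\ge0).$$
Cauchy's formula on the circle $|\theta|=2r$ gives the same $L^q$ bound for $\|F_{t'}-F_t\|$. Hence $F_t$ has a limit $W(\cdot)$, and $\|F_t-W(\cdot)\|$ is $O(e^{-8\delta t})$ in $L^q$. In particular, $\mathbb EW(0)=\kappa$.

It remains to make the bound uniform in time. Divide each interval $[k,k+1]$, $k\geq0$, into $\lceil e^{2\delta k}\rceil$ equal parts. Then
$$Y_0=1+\|W(\cdot)\|+\sum_{t\text{ in the grid}}e^{4\delta t}\|F_t-W(\cdot)\|$$
belongs to $L^q$. If $t$ lies between consecutive grid points $t'$ and $t''$, then
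$$|Z_t(\theta)-Z_{t'}(\theta)|\le Z_{t''}(\Re\theta)-Z_{t'}(\Re\theta)\le CY_0e^{(\rho(\Re\theta)-2\delta)t}.$$
By (4), $\rho(\Re\theta)-\Re\rho(\theta)\le\delta$. Thus (5) holds for $t\ge0$ with $Y=CY_0$. For $t<0$ it holds because $F_t=0$. ∎

Let $Y_u$, $W_u$, $F^u$ and $N^u$ be the corresponding objects for the subtree of $u$, with time measured from $\sigma_u$. Put
$$y_u=Y_ue^{r|u|-b\sigma_u},\qquad Q=\sum_ue^{r|u|}y_u^2 .$$
Then $Q<\infty$ almost surely. Indeed, since $q/2\le1$,
$$\mathbb EQ^{q/2}\le\mathbb EY^q\sum_{k\geq0}\big(e^{3qr/2}m(qb)\big)^k<\infty .$$

## 3. Subtree sizes

For $u\ne\varnothing$, let $x_u=N^u_{t-\sigma_u}/N_t$ be the fraction of $T_t$ in the subtree of $u$. Sums involving $x_u$ exclude the root. On survival, define
$$A=\kappa\log W+W'(0)/W .$$

**Lemma 3.** *Almost surely on survival, the following hold.*

(a) *There is $K<\infty$ such that $\#\{u:x_u>x\}\le K/x$ for all $x>0$ and $t\ge0$.*

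(b) *Whenever $x\to0$ and $xN_t\to\infty$,*
$$x\,\#\{u:x_u>x\}\to\kappa,\qquad \sum_{x_u>x}x_u=\kappa\log(1/x)-A-B+\kappa+o(1).$$

*Proof.* **A dominating function.** For $v,s\in\mathbb R$, let
$$J(v)=Y^qe^{v-\delta|v|},\qquad H(s)=e^{-s}\sum_uJ_u(s-\sigma_u)=\sum_uY_u^qe^{-\sigma_u-\delta|s-\sigma_u|}.$$
Nerman's theorem gives $\sum_{\sigma_u\le s}Y_u^q=O(e^s)$. Group the birth times into unit intervals. It follows that $H$ is bounded, and that the terms with $\sigma_u>s+L$ contribute $O(e^{-\delta L})$, uniformly in $s$. We also have
$$\mathbf 1_{Ye^v>1}\le Ye^{(1-\delta)v}\mathbf 1_{Ye^v>1}\le J(v).\tag{7}$$
For the second inequality when $v<0$, bound the indicator by $(Ye^v)^{q-1}$ and use $2\delta\le q-1$.

Given $x$ and $t$, define $s$ by $e^{-s}=xF_t(0)$. Then $e^{t-s}=xN_t$. By (5),
$$F_t(0)x_u=e^{-\sigma_u}F^u_{t-\sigma_u}(0)\le e^{-\sigma_u}Y_u .$$
So $x_u>x$ implies $Y_ue^{s-\sigma_u}>1$. By (7), there are at most $e^sH(s)$ such vertices. Since $\inf_{t\ge0}F_t(0)>0$ on survival, (a) follows.

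**The infinite tree.** Consider $\phi(v)=(e^vW-1)^+-N_v$ for $v\in\mathbb R$. By (5), $|\phi|\le2J$. Apply Nerman's theorem to $v\mapsto\phi(v-L)$, $v\geq0$, and let $L\to\infty$ through the integers, using the tail bound for $H$. This gives
$$e^{-s}\sum_{u\ne\varnothing}\phi_u(s-\sigma_u)\to W\int_{\mathbb R}e^{-v}\,\mathbb E\phi(v)\,dv\qquad(s\to\infty).\tag{8}$$
The omitted root term tends to zero.

To evaluate the integral, note first that as $L\to\infty$,
$$\int_{-\infty}^L\mathbb E(W-e^{-v})^+dv=\kappa(L-1)+\mathbb E[W\log W]+o(1).$$
Next, by Lemma 1,
$$\int_0^\infty(e^{-v}\mathbb EN_v-\kappa)\,dv=\lim_{z\downarrow1}\Big(\frac1{z(1-m(z))}-\frac\kappa{z-1}\Big)=\tfrac12\kappa^2m''(1)-\kappa .$$
Hence the integral in (8) equals $-B$.

The sum $\sum_{u\ne\varnothing}N^u_{s-\sigma_u}$ is the total path length of $T_s$, which is $-Z_s'(0)$. By (5) and Cauchy's estimate,
$$-e^{-s}Z_s'(0)=\kappa sF_s(0)-F_s'(0)=\kappa sW-W'(0)+o(1).$$
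Therefore (8) becomes
$$\sum_{u\ne\varnothing}(e^{-\sigma_u}W_u-e^{-s})^+=\kappa sW-W'(0)-BW+o(1).\tag{9}$$

**The finite tree.** Replacing $W_u$ by $F^u_{t-\sigma_u}(0)$ changes the left side of (9) by at most
$$\sum_ue^{-\sigma_u}Y_ue^{-\delta(t-\sigma_u)}\mathbf 1_{Y_ue^{s-\sigma_u}>1}\le e^{-\delta(t-s)}H(s).$$
In the regime of (b), both $s$ and $t-s$ tend to infinity, so this error vanishes. Also $s\,|F_t(0)-W|\le tYe^{-\delta t}\to0$. Dividing by $F_t(0)$, we obtain
$$\Phi_t(x):=\sum_u(x_u-x)^+=\kappa\log(1/x)-A-B+o(1).$$

Consequently, the convex functions $y\mapsto\Phi_t(yx)-\Phi_t(x)$ converge pointwise on $(0,\infty)$ to $-\kappa\log y$. Their right derivatives at $y=1$ therefore converge to $-\kappa$, which is the first claim of (b). The second follows from $\sum_{x_u>x}x_u=\Phi_t(x)+x\,\#\{u:x_u>x\}$. ∎

## 4. Proof of Theorem B

Fix a surviving tree for which the conclusions above hold. Constants may now depend on this tree.

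For $u\neq\varnothing$, put $X_u(\theta)=e^\theta\mathbf 1_{\tau_u>\theta}-1$. Let $M_u(\theta)$ equal $e^{\theta|u|}$ if $u$ is connected to the root at level $\theta$, and $0$ otherwise. Set
$$D_u=M_u-M_{u^-}=M_{u^-}X_u .$$
All these processes are martingales in $\theta$ for the filtration of the clocks.

For fixed $\theta$, the variables $D_u$ are pairwise orthogonal, and so are the variables $D_u-X_u=(M_{u^-}-1)X_u$. Indeed, of two distinct vertices, one, say $u$, is not an ancestor of the other. The centred factor $X_u$ is then independent of all other factors in the product. Direct calculation gives
$$\mathbf ED_u^2\le\theta e^{\theta|u|},\qquad \mathbf E(D_u-X_u)^2\le\theta^2|u|e^{\theta|u|}.\tag{10}$$

Write $G_t(\theta)=\sum_{v\in T_t}e^{-\theta|v|}M_v(\theta)$, and telescope each $M_v$ along the path from the root. This gives the identity
$$e^{-\rho(\theta)t}G_t(\theta)=F_t(\theta)+\sum_{u\ne\varnothing}g_u(\theta)D_u(\theta),\qquad g_u(\theta)=e^{-\theta|u|-\rho(\theta)\sigma_u}F^u_{t-\sigma_u}(\theta).\tag{11}$$
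Here $g_u(0)=F_t(0)x_u$ and $\|g_u\|\le y_u$. In particular,
$$\mathbf E\big(e^{-\rho(\theta)t}G_t(\theta)-F_t(\theta)\big)^2\le\theta Q\qquad(0\le\theta\le r,\ t\ge0).\tag{12}$$

**Lemma 4.** *As $h\downarrow0$, uniformly in $t$,*
$$h^{-1}\sup_{0\le\theta\le h}\Big|\sum_{u\ne\varnothing}\big(g_u(\theta)D_u(\theta)-g_u(0)X_u(\theta)\big)\Big|\to0\quad\text{in }\mathbf P\text{-probability}.$$

*Proof.* Let $h\le r/2$. Expand $g_u(\theta)=\sum_{j\geq0}g_{u,j}\theta^j$, where $|g_{u,j}|\le y_ur^{-j}$. Apply Doob's inequality and (10) to each martingale $\sum_ug_{u,j}D_u$. The $L^2$ norm of
$$\sup_{\theta\le h}\Big|\sum_u(g_u(\theta)-g_u(0))D_u(\theta)\Big|$$
is then at most $2\sqrt{hQ}\sum_{j\ge1}(h/r)^j=O(h^{3/2})$.

It remains to treat $\sum_ug_u(0)(D_u-X_u)$. Let $\Lambda$ be a finite subtree containing the root. By Doob's inequality and (10), the supremum of the sum over $u\notin\Lambda$ has $L^2$ norm at most
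$$2h\Big(\sum_{u\notin\Lambda}y_u^2|u|e^{r|u|/2}\Big)^{1/2}.$$
Since $Q<\infty$, this is an arbitrarily small multiple of $h$ when $\Lambda$ is large. With probability tending to one, no clock in $\Lambda$ rings by level $h$. On that event, the sum over $\Lambda$ is $O(h^2)$. ∎

Now work in the regime (2), and define
$$L_{t,\varepsilon}(c)=\frac1\varepsilon\sum_ux_u\big(\mathbf 1_{\tau_u\le c\varepsilon}-(1-e^{-c\varepsilon})\mathbf 1_{x_u\le\varepsilon}\big).$$

**Lemma 5.** *In $D[0,C_0]$, $\ L_{t,\varepsilon}\Rightarrow\big(S(\kappa c)+\kappa(1-\gamma)c\big)_c$.*

*Proof.* Fix $\zeta\in(0,1)$. By Lemma 3(b), the measures $\varepsilon\sum_u\delta_{x_u/\varepsilon}$ converge weakly on $(\zeta,\infty)$ to $\kappa y^{-2}dy$.

The points $(\tau_u/\varepsilon,x_u/\varepsilon)$ are independent, and each lies in $[0,C_0]\times(\zeta,\infty)$ with probability at most $C_0\varepsilon$. On this set they therefore converge to a Poisson process with intensity $\kappa\,dc\,y^{-2}dy$. The corresponding compensator converges uniformly to $\kappa c\log(1/\zeta)$.

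The terms with $x_u\le\zeta\varepsilon$ sum to $-\varepsilon^{-1}e^{-c\varepsilon}\sum_{x_u\le\zeta\varepsilon}x_uX_u(c\varepsilon)$. By Doob's inequality and Lemma 3(a), the second moment of their supremum is at most
$$\frac C\varepsilon\sum_{x_u\le\zeta\varepsilon}x_u^2\le\frac C\varepsilon\int_0^{\zeta\varepsilon}2x\,\frac Kx\,dx=2CK\zeta .$$
Letting $\zeta\to0$ proves convergence to the Lévy process with characteristic exponent
$$\kappa\int_0^\infty(e^{isy}-1-isy\mathbf 1_{y\le1})\frac{dy}{y^2}=\kappa\big(-\tfrac\pi2|s|-is\log|s|+is(1-\gamma)\big).\qquad∎$$

We can now prove Theorem B. Let $\theta=c\varepsilon$. All errors below are uniform in $c\le C_0$, in $\mathbf P$-probability. Since $n=e^tF_t(0)$, identity (11) and Lemma 4 give
$$\frac{G_t(\theta)}{n^{\rho(\theta)}}=F_t(0)^{1-\rho(\theta)}\Big(\frac{F_t(\theta)}{F_t(0)}+\sum_ux_uX_u(\theta)+o(\varepsilon)\Big).$$
By (5) and Cauchy's estimates,
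$$F_t(0)^{1-\rho(\theta)}=1+\kappa\theta\log W+o(\varepsilon),\qquad \frac{F_t(\theta)}{F_t(0)}=1+\theta\frac{W'(0)}W+o(\varepsilon).$$
By Lemma 3(b) and the tightness given by Lemma 5,
$$\begin{aligned}\sum_ux_uX_u(\theta)&=-\varepsilon e^\theta L_{t,\varepsilon}(c)+(e^\theta-1)\sum_{x_u>\varepsilon}x_u\\&=-\varepsilon L_{t,\varepsilon}(c)+\theta\big(\kappa\log(1/\varepsilon)-A-B+\kappa\big)+o(\varepsilon).\end{aligned}$$

Multiply out. The cross terms are $O(\varepsilon^2\log(1/\varepsilon))$, and the tree-dependent constant $A$ cancels. We are left with
$$\frac1\varepsilon\Big(1-\frac{G_t(c\varepsilon)}{n^{\rho(c\varepsilon)}}\Big)-\kappa c\log\varepsilon=L_{t,\varepsilon}(c)+c(B-\kappa)+o(1).$$
Lemma 5 completes the proof. ∎

## 5. Proof of Theorem C

Write $\rho=\rho(\varepsilon)\le1$ and $G=G_t(\varepsilon)$. Note that $\Delta=(n\varepsilon)^\rho\varepsilon^{1-\rho}\to\infty$.

For $u\in T_t$, let $G^u$ be the size of the level-$\varepsilon$ cluster of $u$ within its own subtree of $T_t$. It does not depend on $\tau_u$. The positive constants $c_i$ below do not depend on $t$, $\varepsilon$ or the parameter $R$ introduced in Step 3.

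### Step 1. Antichains at every scale

Call $u$ *good* if $Y_u\le K_0$, $Q_u\le K_0$ and $W_u\ge1/K_0$, where $Q_u$ is $Q$ for the subtree of $u$. Choose the deterministic constant $K_0$ so that this has positive probability.

For good $u$ and small $\varepsilon$, Cauchy's estimate gives $W_u(\varepsilon)\ge1/(2K_0)$. By (5), $F^u_v(\varepsilon)\ge1/(4K_0)$ for all $v$ beyond a deterministic $v_0$. For $0\le v\le v_0$, we trivially have $F^u_v(\varepsilon)\ge e^{-v_0}$. Also $F^u_v(\varepsilon)\le K_0$ for all $v$.

Apply (12) to the subtree of $u$ and use Chebyshev's inequality. There is a constant $K_1\geq1$ such that, for all small $\varepsilon$ and every good $u\in T_t$,
$$\mathbf P\big(K_1^{-1}\le e^{-\rho(t-\sigma_u)}G^u\le K_1\big)\ge\tfrac12 .\tag{13}$$
Here and in the rest of this section, $\rho(t-\cdot)$ in an exponent denotes a product.

For integers $j\ge1$, define
$$\mathcal A_j=\{u\text{ good}:\sigma_{u^-}\le j<\sigma_u\le j+1\}.$$
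Let $\mathcal L_t$ be the set of leaves of $T_t$. Each of these sets is an antichain: none of its vertices is an ancestor of another. Their sizes are counted by the characteristics
$$\#\{i:\text{child }i\text{ is good},\ v<s_i\le v+1\}\qquad\text{and}\qquad\mathbf 1\{\text{no child by age }v\}.$$

These are bounded by $e^{a(v+1)}\sum_ie^{-as_i}$ and by $1$, respectively. Both have a positive integral in Nerman's theorem, because the reproduction intensity charges $(0,\infty)$ and has mass less than $1$ at $0$. Thus, almost surely on survival,
$$|\mathcal A_j|\ge c_1e^j,\qquad|\mathcal L_t|\ge c_1e^t\qquad\text{for all large }j,t.\tag{14}$$

### Step 2. Many of these vertices remain attached

For fixed small $\theta>0$, the level-$\theta$ root cluster of the full tree is a CMJ tree with Malthusian parameter $\rho(\theta)>\max(a,3/4)$. Include in each individual's life its original reproduction, its children's clocks, and the family trees of its severed children. The two functions in Step 1 are then characteristics of this process.

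By Nerman's theorem, the following holds almost surely if this cluster is infinite:

> $(*)$ For all large $j$ and $t$, at least $e^{3j/4}$ vertices of $\mathcal A_j$, and at least $e^{3t/4}$ vertices of $\mathcal L_t$, have their parent in the level-$\theta$ root cluster.

Letting $t\to\infty$ in (12) shows that the cluster is finite with $\mathbf P$-probability at most $4\theta Q/W(\theta)^2$. This tends to zero with $\theta$. By Fubini's theorem, for almost every surviving tree, $(*)$ holds $\mathbf P$-almost surely for some rational $\theta>0$. Fix such a tree.

For given $t$, let $\mathcal J$ consist of the integers in $[1,t-1]$ together with the number $t$. Put $\mathcal B_j=\mathcal A_j$ for $j\le t-1$, and $\mathcal B_t=\mathcal L_t$. Let $\mathcal B_j'$ consist of the vertices of $\mathcal B_j$ whose parent is connected to the root at level $2\varepsilon$. We claim that, with $\mathbf P$-probability tending to one,
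$$\varepsilon|\mathcal B_j'|\ge c_2(\varepsilon e^j)^{1/4}\qquad\text{for all }j\in\mathcal J\text{ with }\varepsilon e^j\ge1.\tag{15}$$

For $j\ge2\log(1/\varepsilon)$, property $(*)$ and monotonicity in the level give $\varepsilon|\mathcal B_j'|\ge\varepsilon e^{3j/4}\ge e^{j/4}$. This holds for all such $j$ simultaneously, with probability tending to one.

There are $O(\log(1/\varepsilon))$ remaining indices. Their vertices have depth $O(\log(1/\varepsilon))$, because every $u\in T_{j+1}$ satisfies
$$e^{r|u|}\le Z_{j+1}(-r)\le Ye^{2(j+1)}.$$
The expected fraction of $\mathcal B_j$ outside $\mathcal B_j'$ is therefore $O(\varepsilon\log(1/\varepsilon))$. By Markov's inequality, $|\mathcal B_j'|\ge|\mathcal B_j|/2$ for all these indices, except with probability $O(\varepsilon\log^2(1/\varepsilon))$. Together with (14), this proves (15).

### Step 3. Two-stage exposure

Let $\partial$ be the set of $u\in T_t$ such that $\tau_u\le2\varepsilon$ and $u^-$ is connected to the root at level $2\varepsilon$. It is an antichain, and
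$$G=G_t(2\varepsilon)+\sum_{u\in\partial}\mathbf 1_{\tau_u>\varepsilon}\,G^u .$$

Let $\mathcal F$ be the $\sigma$-field generated by $\partial$ and $(G^u)_{u\in\partial}$. The variable $G_t(2\varepsilon)$ is $\mathcal F$-measurable. Given $\mathcal F$, the indicators are independent Bernoulli variables with parameter $1/(1+e^\varepsilon)\in[\frac13,\frac12]$. Hence
$$\big|\mathbf E[e^{isG}\mid\mathcal F]\big|\le\exp\Big(-\frac29\sum_{u\in\partial}\big(1-\cos(sG^u)\big)\Big).\tag{16}$$

Put $K_2=eK_1$. Call $u$ *$j$-useful* if $u\in\mathcal B_j\cap\partial$ and
$$K_2^{-1}\le e^{-\rho(t-j)}G^u\le K_2 .$$
Since $\mathcal B_j$ is an antichain, conditionally on $\mathcal B_j'$ the vertices of $\mathcal B_j'$ are $j$-useful independently. Each is $j$-useful with probability at least $(1-e^{-2\varepsilon})/2\ge\varepsilon/2$. This follows from (13) for $j\le t-1$, and from $G^u=1$ for $j=t$.

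For $R\ge1$, let $\Omega_R\in\mathcal F$ be the event that, for every $j\in\mathcal J$ with $\varepsilon e^j\ge R$, there are at least $\frac{c_2}4(\varepsilon e^j)^{1/4}$ vertices that are $j$-useful. By (15), Chernoff's bound and a union bound over $j$,
$$\limsup\mathbf P(\Omega_R^c)\le Ce^{-c_3R^{1/4}}.\tag{17}$$

### Step 4. High frequencies

We show that, for $t$ and $\varepsilon$ far enough along the sequence,
$$\big|\mathbf E[e^{iyG/\Delta};\Omega_R]\big|\le e^{-c_5|y|^{1/4}}\qquad\text{for }R/c_4\le|y|\le\pi\Delta.\tag{18}$$

By symmetry take $y>0$, and put $s=y/\Delta\le\pi$. Let $j$ be the least integer such that $sK_2e^{\rho(t-j)}\le1$. Since $n\asymp e^t$ and $\Delta\le\varepsilon n$, we may choose $c_4$ so that
$$\varepsilon e^{\rho j}\ge yK_2(e^t/n)^\rho\ge c_4y\qquad\text{and}\qquad\varepsilon e^t\ge c_4y .$$
As $c_4y\ge R\ge1$, it follows that $j\ge1$ and $\varepsilon e^j\ge c_4y$. Minimality of $j$ gives $sK_2e^{\rho(t-j)}>1/e$. There are two cases.

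- If $j\le t-1$, every $j$-useful vertex satisfies $1/(eK_2^2)\le sG^u\le1$.
- If $j>t-1$, then $s>1/(e^2K_2)$. Every $t$-useful vertex is a leaf, and so satisfies $1/(e^2K_2)\le sG^u\le\pi$.

In either case, on $\Omega_R$ at least $\frac{c_2}4(c_4y)^{1/4}$ terms of the sum in (16) are bounded below by a positive constant. This proves (18).

### Step 5. Fourier inversion

Let $V=(n^\rho-G)/\Delta-\kappa\log\varepsilon$. Then
$$\Delta\,\mathbf P(G=k,\Omega_R)=\frac1{2\pi}\int_{-\pi\Delta}^{\pi\Delta}e^{-iyz_k}\,\mathbf E[e^{iyV};\Omega_R]\,dy .$$
Compare this with the inversion formula for $f$, whose Fourier transform has modulus $e^{-\pi\kappa|y|/2}$. Use Theorem B and (17) for $|y|\le R/c_4$, and (18) elsewhere. We obtain
$$\limsup\,\sup_k\big|\Delta\,\mathbf P(G=k,\Omega_R)-f(z_k)\big|\le CRe^{-c_3R^{1/4}}+\int_{|y|>R/c_4}\big(e^{-c_5|y|^{1/4}}+e^{-\pi\kappa|y|/2}\big)dy .$$
The right side tends to zero as $R\to\infty$. Since $\mathbf P(G=k)\ge\mathbf P(G=k,\Omega_R)$, the uniform lower bound in Theorem C follows.

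Finally, put $\pi_k=f(z_k)/\Delta$. The stable density $f$ is continuous and satisfies $f(x)=O(x^{-2})$ at infinity. Hence $\sum_k\pi_k\to1$ and $\sum_{|z_k|>L}\pi_k=O(1/L)$. The uniform lower bound therefore gives $\sum_k(\pi_k-\mathbf P(G=k))^+\to0$. Consequently,
$$\sum_k|\mathbf P(G=k)-\pi_k|=2\sum_k(\pi_k-\mathbf P(G=k))^++1-\sum_k\pi_k\to0.\qquad∎$$

## 6. Examples and proof of Theorem A

**General preferential attachment.** Let each new vertex attach to a vertex having $k$ children with probability proportional to $w(k)$, where $\inf_kw(k)>0$. This is the CMJ tree in which the gaps $s_{k+1}-s_k$ (with $s_0=0$) are independent exponentials of rates $w(k)$, observed at its successive birth times [15]. Here
$$m(z)=\sum_{k\ge1}P_k(z),\qquad P_k(z)=\prod_{i=0}^{k-1}\frac{w(i)}{w(i)+z}.$$

Assume only that $1<m(z_0)<\infty$ for some $z_0>0$. This includes $w(k)=(k+1)^\beta$ for every $0\le\beta\le1$. Rescale $w$ so that $m(1)=1$, which makes $z_0<1$. Condition (H2) holds by absolute continuity.

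To check (H1), fix $a\in(z_0,1)$. Since $\inf w>0$, there is $\eta>0$ such that $\log(1+a/w(i))\ge(1+\eta)\log(1+z_0/w(i))$ for all $i$. Also $P_k(z_0)\le m(z_0)/k$, because $P_k(z_0)$ decreases in $k$. Thus
$$P_k(a)\le P_k(z_0)^{1+\eta}\le Ck^{-\eta}P_k(z_0).$$
Jensen's inequality with weights proportional to $k^{-2}$ now gives
$$\mathbb E\Big[\Big(\sum_ke^{-as_k}\Big)^q\Big]\le C\sum_kk^{2q-2}P_k(a)<\infty$$
whenever $1<q\le\min(2,1+\eta/2)$. So Theorems B and C apply.

**Bounded degrees.** Suppose that the number of children is bounded with mean greater than one, and that the intensity is absolutely continuous. Then (H1) and (H2) hold after a change of time unit. This covers $\ell$-ary increasing trees, including binary search trees. By the embedding in [9], it also covers multiway search trees, with $n$ the number of nodes.

**Explicit constants.** Take $w(k)=\kappa+(1-\kappa)k$. For $0<\kappa\le1$ this is affine preferential attachment. For $\kappa=\ell/(\ell-1)$, with reproduction stopping at $\ell$ children, it is the $\ell$-ary increasing tree. In both cases,
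$$m(z)=\frac{\kappa}{z-1+\kappa},\qquad\rho(\theta)=1-\kappa(1-e^{-\theta}),$$
so the notation agrees with $\kappa=-1/m'(1)$.

The total birth rate is $N_t-1+\kappa$, so $W$ has the Gamma$(\kappa,1)$ law. With $\psi=\Gamma'/\Gamma$, we have $\mathbb E[W\log W]=1+\kappa\psi(\kappa)$ and $\frac12\kappa^2m''(1)=1$. Therefore
$$d=-\kappa\big(\gamma+\psi(\kappa)\big).$$
For binary search trees, $\kappa=2$ and $d=-2$. This agrees with the constant found in [4, 6] for $p=1-c/\log n$.

The random recursive tree is the case $\kappa=1$. Then $\rho(\varepsilon)=e^{-\varepsilon}=p$ and $d=0$. Theorem C, applied at the birth time of the $n$th vertex, is Theorem A. ∎

## References

1. E. Baur, Percolation on random recursive trees, *Random Structures Algorithms* 48 (2016), 655–680.
2. J. Bertoin, On the non-Gaussian fluctuations of the giant cluster for percolation on random recursive trees, *Electron. J. Probab.* 19 (2014), no. 24.
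3. J. Bertoin and G. Uribe Bravo, Supercritical percolation on large scale-free random trees, *Ann. Appl. Probab.* 25 (2015).
4. G. Berzunza, Yule processes with rare mutation and their applications to percolation on $b$-ary trees, *Electron. J. Probab.* 20 (2015); arXiv:1409.3051.
5. G. Berzunza, The existence of a giant cluster for percolation on large Crump–Mode–Jagers trees, *Adv. Appl. Probab.* 52 (2020); arXiv:1806.10686.
6. G. Berzunza, X. S. Cai and C. Holmgren, The fluctuations of the giant cluster for percolation on random split trees, arXiv:1902.08109.
7. J. D. Biggins, Uniform convergence of martingales in the branching random walk, *Ann. Probab.* 20 (1992).
8. B. Chauvin, M. Drmota and J. Jabbour-Hattab, The profile of binary search trees, *Ann. Appl. Probab.* 11 (2001).
9. C. Holmgren and S. Janson, Fringe trees, Crump–Mode–Jagers branching processes and $m$-ary search trees, *Probab. Surveys* 14 (2017).
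10. A. Iksanov, K. Kolesko and M. Meiners, Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes, *Ann. Probab.* 52 (2024).
11. S. Janson, Random records and cuttings in complete binary trees, in *Mathematics and Computer Science III*, Birkhäuser, 2004.
12. D. A. Kessler and H. Levine, Scaling solution in the large population limit of the general asymmetric stochastic Luria–Delbrück evolution process, arXiv:1404.2407.
13. M. Möhle, The Mittag-Leffler process and a scaling limit for the block counting process of the Bolthausen–Sznitman coalescent, arXiv:1410.7354.
14. O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 365–395.
15. A. Rudas, B. Tóth and B. Valkó, Random trees and general branching processes, *Random Structures Algorithms* 31 (2007).
16. J. Schweinsberg, Dynamics of the evolving Bolthausen–Sznitman coalescent, *Electron. J. Probab.* 17 (2012); arXiv:1112.2742.
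17. B. von Bahr and C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, *Ann. Math. Statist.* 36 (1965).
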